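\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\title{The infinite volume limits of the Bouchaud and Dean trap model:\\
arbitrary number of levels, trap laws and time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scaling limits of the Bouchaud and Dean trap model on Parisi's tree, assuming only that the volumes of all levels diverge. The number of levels, the trap distributions and the time scale are arbitrary. We attach to each model an explicit \emph{profile}, which ranges over a compact space. Convergence of the profiles implies convergence of the quenched law of the dynamics, and a nondegenerate limit determines its profile. Besides the known cascading K and aging processes, the limits include cascades with a continuum of levels. We identify all the nondegenerate self-similar limits and compute their aging functions. The results follow from a continuity theorem whose estimates do not depend on the number of levels.
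\end{abstract}

\section{Introduction}

Bouchaud and Dean \cite{BD} modelled the slow relaxation of a spin glass by a jump process on the leaves of a tree. The tree has levels $0,\dots,k$, and each vertex of level $j-1$ has $M_j$ children. The numbers $M_j$ are the \emph{volumes}. Each vertex $y$ other than the root carries a trap depth $\tau_y\in(0,\infty)$ and an independent Poisson clock of rate $\la_y=1/\tau_y$. The depths form the \emph{environment}. They are independent, and those of level $j$ are copies of a variable $\tau^j$.

The process starts at a uniformly chosen leaf. When the clock of its current ancestor of level $J\in\{1,\dots,k\}$ rings, it makes a \emph{jump of level $J$}: it moves to a uniformly chosen leaf among the descendants of its ancestor of level $J-1$. We call this model the BDTM. Our aim is to find its limits as the volumes diverge, when $k$, the laws of the depths and the time scale are all free to vary.

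\subsection{Previous results}

For fixed $k$ and power law tails, Bouchaud and Dean expressed the limiting probability of seeing no jump in a long time interval through a product of beta variables. Scaling limits of the whole process are due to Fontes and Hern\'andez \cite{FH}, whose paper is the closest to ours. They fix $k$, assume $\Pb(\tau^j>t)\sim t^{-\alpha_j}$ with $\alpha_j\in(0,1)$, and prove three theorems in the $J_1$ topology. For the fine tuned volumes $M_j=n^{\alpha_j/\alpha_1}$, the limit on the time scale $n^{1/\alpha_1}$ is a \emph{cascading K process}. On the scales $n^\beta$, $0<\beta<1/\alpha_1$, it is a \emph{cascading aging process}, for almost every environment. The latter also appears when the volumes diverge first and the time afterwards. They refer to \cite{H} for general slowly varying factors. They also remark that their method would handle other volumes for fixed $k$, and that their two limits can be continued to countably many levels.

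For $k=1$, see \cite{FM,BFGGM,G}. A different hierarchical model, the GREM-like trap model, is studied in \cite{FGG,GG,FP}. In \cite{GG,FP} the number of levels is sent to infinity after the volumes. A classification of limits in the spirit of ours was obtained for randomly trapped walks on $\mathbb Z$ in \cite{BCCR}.

We use neither the continuity theorem of \cite{FH}, whose proof is an induction over a fixed number of levels, nor regular variation. We do borrow the idea of observing the model at an exponential time, which appears in both \cite{BD} and \cite{FH}. Our version with many observation times is akin to the sampling of regenerative sets by Gnedin and Pitman \cite{GP}.

\subsection{Model and results}

Let $\La_j(t)$ be the sum of the rates of the ancestors of levels $1,\dots,j$ of the leaf occupied at time $t$. As in \cite{FH}, we observe $Z_j=1/\La_j$. We put $\La_0=0$ and $Z_0=\infty$. The jumps of level at most $j$ cut $[0,\infty)$ into \emph{sojourns of level $j$}. Thus $Z_j(t)$ is the mean remaining duration of the current sojourn of level $j$.

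We consider a sequence of models indexed by $n$, usually omitted from the notation. Our only standing assumption is
\begin{equation}\label{H}
\min_{1\le j\le k}M_j\to\infty .
\end{equation}
Observing $c^{-1}Z_j(c\,\cdot)$ amounts to dividing all depths by $c$. Since their laws may depend on $n$, we take the time scale to be $c=1$, except in examples. \emph{Quenched} laws are conditional on the environment, and \emph{annealed} laws are averaged over it.

\subsubsection{Profiles}

Let $w_y=\tau_y/(1+\tau_y)$, the probability that the clock of $y$ outlasts a standard exponential time. With $w^j=\tau^j/(1+\tau^j)$, define
\begin{equation}\label{data}
\begin{gathered}
m_j=M_j\E w^j,\qquad d_j=(1-\E w^j)^{M_j},\qquad
\rho_j(dw)=\frac{w\,\Pb(w^j\in dw)}{\E w^j},\\
\sigma_j(dw)=(1-w)\rho_j(dw),\qquad a_j=\sigma_j([0,1]),
\end{gathered}
\end{equation}
and set $d_{k+1}=0$. One may think of $m_j$ as the mean number of deep children of a vertex, of $d_j$ as the probability that there is none, and of $a_j$ as a local tail index. Since $1-z\ge e^{-2z}$ on $[0,1/2]$,
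\begin{equation}\label{md}
\tfrac12\min\{M_j,\log(1/d_j)\}\le m_j\le\log(1/d_j).
\end{equation}

Give level $j$ the \emph{length} $\ell_j=a_j+d_j+d_{j+1}$ and the \emph{height} $u_j=\ell_1+\dots+\ell_j$, with $u_0=0$. The term $d_{j+1}$ keeps visible any level that precedes a level with few deep traps. Let $U_j$ be the uniform law on $(u_{j-1},u_j)$. The \emph{profile} of the model is
\[
R_n=\{u_0,\dots,u_k\},\qquad
\Sigma_n=\sum_jU_j\otimes\sigma_j,\qquad
\kappa_n=\sum_jd_jU_j .
\]
We say that the profiles converge to $(R,\Sigma,\kappa)$, where $R$ is closed, if $\operatorname{dist}(\cdot,R_n)\to\operatorname{dist}(\cdot,R)$ pointwise, $\Sigma_n\to\Sigma$ vaguely on $[0,\infty)\times[0,1]$, and $\kappa_n\to\kappa$ vaguely on $[0,\infty)$. Both $\kappa_n$ and the first marginal of $\Sigma_n$ are bounded by Lebesgue measure. Hence \emph{every sequence of profiles has a convergent subsequence}.

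A \emph{gap} is a bounded component $I$ of $[0,\infty)\setminus R$. It is the limit of $(u_{j-1},u_j)$ for some level $j=j(n)$. For this level, $\sigma_j\to\Sigma(I\times\cdot)$ and $d_j\to\kappa(I)$. It follows, using \eqref{H}, that
\[
\rho_j\to\rho_I,\qquad m_j\to m_I:=-\log\kappa(I)\in[0,\infty],
\]
where $\rho_I$ is the probability on $[0,1]$ with $(1-w)\rho_I=\Sigma(I\times\cdot)$. So gaps are the levels which survive individually. The restrictions of $\Sigma$ and $\kappa$ to $R$ record the total effect of the other levels.

\subsubsection{Limiting dynamics}\label{sec:lim}

When $R$ is finite, the limit is the following \emph{finite cascade}, with one level for each gap. A level with parameters $(\rho,m)$ is run afresh inside each sojourn of the preceding level, using an auxiliary time.
\begin{itemize}
\item If $m<\infty$, each vertex of the preceding level receives, once and for all, children whose values $w$ form a Poisson process of intensity $m\rho(dw)/w$ on $(0,1]$. Each child is visited at rate one in auxiliary time. Set $b=m\rho(\{0\})$.
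\item If $m=\infty$, visits occur in auxiliary time with Poisson intensity $\rho(dw)/w$ on $(0,1]$, and each is to a new child. Set $b=\rho(\{0\})$.
\end{itemize}
A visit lasts an exponential real time of rate $\la=(1-w)/w$. Between visits, real time advances at speed $b$. The $Z$ coordinates of this level and the following ones vanish outside the visits, and throughout the sojourn if there is no child.

If $\rho=\mathrm{Beta}(1-\alpha,\alpha)$, the intensity of $\tau=1/\la$ is proportional to $\tau^{-1-\alpha}d\tau$. We then recover the cascading K process of \cite{FH} when all $m$ are suitable finite constants, and the cascading aging process when all $m$ are infinite. For general $R$, such levels are interspersed with a continuum of infinitesimal levels, whose generator is given in \eqref{gen}.

\subsubsection{Main results}

Let $\mathbb L$ be the space of measurable paths from $[0,\infty)$ to $[0,\infty]^p$, with local convergence in Lebesgue measure. Let $\mathbb D$ be the space of c\`adl\`ag such paths, with the $J_1$ topology. Call a limit profile \emph{dense} if $\int_{I\times[0,1]}w^{-1}d\Sigma=\infty$ for every nonempty open interval $I\subset(0,\sup R)$.

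\begin{theorem}\label{thm:main}
Assume \eqref{H}, and let the profiles converge to $(R,\Sigma,\kappa)$. Take $v_1<\dots<v_p$ in $R$ and any levels $j_l=j_l(n)$ with $u_{j_l}\to v_l$. Let $\bP_n$ be the quenched law of $(Z_{j_1},\dots,Z_{j_p})$.
\begin{enumerate}
\item[(a)] As a random probability measure on $\mathbb L$, $\bP_n$ converges in distribution. The limit $\bP$ is carried by c\`adl\`ag paths. Its distribution depends only on the limit profile and on $v_1,\dots,v_p$. If $R$ is finite, $\bP$ is the quenched law of the corresponding coordinates of the finite cascade.
\item[(b)] If $m_1\to\infty$, then $\bP$ is deterministic. If $\sum_ne^{-\ve m_1(n)}<\infty$ for all $\ve>0$, then $\bP_n\to\bP$ almost surely, however the environments for different $n$ are coupled.
\item[(c)] If the limit profile is dense and $v_1>0$, then (a) and (b) hold in $\mathbb D$.
\end{enumerate}
\end{theorem}

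The annealed limits are consistent and define a family $(Z_v)_{v\in R}$, the \emph{cascade} of the profile. We write $\La_v=1/Z_v$. The cascade is \emph{nondegenerate} if no $Z_v$ is almost surely the zero path.

\begin{theorem}\label{thm:conv}
The law of a nondegenerate cascade $(Z_v)_{v\in R}$ determines $\Sigma$ and $\kappa$. Consequently, if \eqref{H} holds, $R_n\to R$, and the annealed laws converge for all finite sets of heights to those of a nondegenerate family, then the profiles converge.
\end{theorem}

\begin{remark}
Some condition is needed in (c). If $k=1$ and $\tau^1$ is uniform on $\{1,1/n\}$, then $Z_1\to1$ in $\mathbb L$ but not in $\mathbb D$. We make no claim about trees with bounded volumes.
\end{remark}

\subsubsection{Aging results}

A cascade is \emph{self-similar} if the law of $(\theta Z_v(\cdot/\theta))_{v\in R}$ does not depend on $\theta>0$. Let $\Pi_j(t,t_w)$ be the quenched probability that no jump of level at most $j$ occurs in $(t_w,t_w+t]$.

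\begin{theorem}\label{thm:aging}
A cascade is nondegenerate and self-similar if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] For each gap $I$, either $m_I=\infty$ and $\rho_I=\mathrm{Beta}(1-\alpha_I,\alpha_I)$ with $\alpha_I\in(0,1)$, or $m_I>0$ and $\rho_I=\delta_1$. In the second case put $\alpha_I=0$.
\item[(ii)] The restriction of $\Sigma$ to $R\times[0,1]$ is $A(du)\,dw$, for some measure $A$ on $R$.
\end{enumerate}
In that case, if $u_j\to v$ and $t,t_w>0$, then
\begin{equation}\label{aging}
\E\,\Pi_j(t,t_w)\to\Pb\Big(\beta_v>\frac t{t+t_w}\Big),
\end{equation}
where the law of $\beta_v\in[0,1]$ is given, for $s>0$, by
\begin{equation}\label{mellin}
\E\beta_v^s=\exp\Big\{-A([0,v])\int_0^1\frac{1-w^s}{1-w}\,dw-\kappa(R\cap[0,v])\Big\}
\prod_{I\subset[0,v]}\frac{(1-e^{-m_I})\,\Gamma(1-\alpha_I+s)}{\Gamma(1-\alpha_I)\Gamma(1+s)} .
\end{equation}
Under the first, respectively second, hypothesis of Theorem~\ref{thm:main}(b), $\Pi_j(t,t_w)$ itself converges in probability, respectively almost surely.
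\end{theorem}

Without the exponential factor and with all $m_I=\infty$, this is the product of beta variables of \cite{BD,FH}. We give three applications, in which the time scale $c=c_n\to\infty$ is explicit. Profiles refer to the depths divided by $c$.

\begin{corollary}\label{cor}
Assume \eqref{H}. In each case below the quenched law converges in distribution, for the $J_1$ topology.
\begin{enumerate}
\item[(a)] Fix $k$, and let $\tau^j$ have a regularly varying tail of index $-\alpha_j\in(-1,0)$. Suppose that $M_j\Pb(\tau^j>c)\to\mu_j\in[0,\infty]$. The limit is the finite cascade with parameters $\mathrm{Beta}(1-\alpha_j,\alpha_j)$ and $\mu_j\pi\alpha_j/\sin(\pi\alpha_j)$. It is the cascading aging process if and only if all $\mu_j=\infty$. The convergence is almost sure if $M_1\Pb(\tau^1>c)/\log n\to\infty$.
\item[(b)] Let $k\to\infty$, $\Pb(\tau^j>t)=t^{-j/(k+1)}$ for $t\ge1$, and $\sum_jd_j\to0$. The levels $\lfloor q\sqrt k\rfloor$, $q>0$, converge to the coordinates $v=q^2/2$ of the self-similar cascade with $R=[0,\infty)$, $\Sigma=du\,dw$ and $\kappa=0$.
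\item[(c)] Let $\Pb(\tau^j>t)=(\log t)^{-\gamma}$ for $t\ge e$, where $\gamma>0$. Take $k=\lfloor\log c\rfloor$ and
\[
M_j=\lceil(\log c)^\gamma(\log\log c+y_n)\rceil,\qquad y_n\to y\in(-\infty,\infty].
\]
The levels $\lfloor qk\rfloor$, $0<q\le1$, converge to a self-similar cascade without gaps. At the height $v$ corresponding to $q$, $A([0,v])=\gamma q$ and $\kappa([0,v])=e^{-y}q$.
\end{enumerate}
\end{corollary}

Part (a) contains the ergodic and the polynomial aging theorems of \cite{FH}, and gives a simultaneous version of their iterated limit. In (b) the indices follow a linear Parisi function. In (c), traps of index zero produce normal aging collectively, and the aging function changes in an explicit window of volumes.

\section{Continuity theorem for sampled cascades}

\subsection{Sampling at Poisson times}

Fix $\theta\ge1$. Run several copies of the dynamics, independently in the same environment. Observe each copy at the first few points of its own Poisson process of rate $\theta$. Number the observations $1,\dots,r$, copy after copy.

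At level $j$, a \emph{block} is a maximal set of observations of one copy that fall in one sojourn. It is an interval of integers. A \emph{group} is the set of all blocks located at one vertex, and its \emph{rate} is the common value of $\theta+\La_j$. At level $0$ there is a single group, of rate $\theta$, with one block for each copy.

For the children $y$ of a given vertex, put
\[
W_y=W_y(x)=\frac{x}{x+\la_y}=\frac{xw_y}{1+(x-1)w_y},\qquad
S=S(x)=\sum_yW_y,\qquad p_y=\frac{W_y}{S}.
\]
A \emph{pick} is an independent choice of a child with law $(p_y)$. The next lemma is proved in Appendix~\ref{app:sample}.

\begin{lemma}\label{lem:sample}
Given the environment, the blocks and their locations form a Markov chain indexed by the level. The blocks move independently, as follows. In a block of rate $x$, the first index makes a pick. If an index is at the child $y$, the next index stays with it with probability $W_y$. Otherwise the block \emph{splits} between them, and the next index makes a new pick. A block at $y$ has rate $x+\la_y=x/W_y$.
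\end{lemma}

Fix $r$ and $X>1$. We consider functions $V(g,x)\in[0,1]$, where $g$ is a nonempty set of disjoint intervals of $\{1,\dots,r\}$ and $x\in[1,\infty]$. We write $|g|$ for the number of indices in $g$, and $V(B,x)$ for $V(\{B\},x)$. For $K\ge1$, let $\cV_K$ consist of those $V$ which are $C^2$ in $x$ and satisfy
\[
V(g,x)=1\quad(x\ge X),\qquad |\partial_x^iV(g,x)|\le(K|g|)^i\quad(i=1,2).
\]
The \emph{operator of a level} is
\[
\cT V(g,x)=\E\prod_yV(g_y,x+\la_y),
\]
where the $g_y$ are the groups that one step of the chain makes out of $g$. The expectation includes the depths of the children. Distinct vertices have independent subtrees, so annealed expectations over several levels are obtained by composing these operators.

The \emph{separated} version of $V$ is $V^\circ(g,x)=\prod_{B\in g}V(B,x)$. It belongs to $\cV_K$ if $V$ does. With $\|\cdot\|$ the supremum norm, define
\[
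D(V,V')=\sup\Big|\prod_iV(g_i,x_i)-\prod_iV'(g_i,x_i)\Big|,
\]
the supremum being over all rates and all families of groups with disjoint sets of indices. Then $\|V-V'\|\le D(V,V')\le r\|V-V'\|$. Neither $\cT$ nor separation increases $D$.

We also need limit operators. For a level with data \eqref{data}, set
\begin{equation}\label{G}
G(x)=\int\frac{x\,\rho(dw)}{1+(x-1)w}=1+\int\frac{(x-1)\,\sigma(dw)}{1+(x-1)w},
\qquad m(x)=mG(x),
\end{equation}
so that $m(x)=\E S(x)$. Let $\rho^x$ and $\sigma^x$ be the images under $w\mapsto W(x)$ of
\[
\frac{x\,\rho(dw)}{G(x)(1+(x-1)w)}\qquad\text{and}\qquad\frac{x\,\sigma(dw)}{(1+(x-1)w)^2}.
\]
Then $\rho^x$ is the size-biased law of $W$. The measure $(1-W)\rho^x=\sigma^x/G(x)$ has mass at most $xa$. These definitions make sense for any probability $\rho$ on $[0,1]$, and that of $\sigma^x$ for any finite measure $\sigma$.

Define $\cT^{\rho,\infty}$ like $\cT$, except that each pick yields a new child, with an independent $W$ of law $\rho^x$. For $m<\infty$, define $\cT^{\rho,m}$ using the Poisson family of children of Section~\ref{sec:lim}, with $S(x)=m\rho(\{0\})x+\sum_yW_y$. A pick yields $y$ with probability $W_y/S$. Otherwise it yields \emph{dust}, which has $W=0$ and $\la=\infty$. If $S=0$, every pick yields dust.

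Finally, for a finite measure $\sigma$ on $[0,1]$ and $d\ge0$, let
\begin{align}
\cL_{\sigma,d}V(B,x)=d\,(1-V(B,x))&+\int\Big[W^{|B|-1}\frac{V(B,x/W)-V(B,x)}{1-W}\nonumber\\
&\quad+\sum_{B=B'B''}W^{|B'|-1}\big(V(B',x/W)V(B'',x)-V(B,x)\big)\Big]\sigma^x(dW).\label{gen}
\end{align}
The sum is over the ways of cutting $B$ into nonempty initial and final intervals. The quotient is extended by continuity to $W=1$. The function $W\mapsto V(B,x/W)$ is constant on $[0,1/X]$. Therefore the integrand is bounded and Lipschitz, uniformly over $V\in\cV_K$ and $x\in[1,X]$.

\subsection{Auxiliary results}

In this section $x\in[1,X]$. Constants depend only on $r$, $X$, $K$ and a bound on the total length of the levels involved.

\begin{lemma}\label{lem:one}
For any level and any $V\in\cV_K$, the following hold.
\begin{enumerate}
\item[(a)] The variable $\tilde a=\sum_yp_y(1-W_y)$ satisfies $\E\tilde a\le C(a+d)$.
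\item[(b)] $\cT V\in\cV_{K+C_0(a+d)}$, where $C_0$ depends only on $r$ and $X$.
\item[(c)] $\|\cT V-\cT^{\rho,\infty}V\|\le C/m$. In particular $D(\cT V,(\cT V)^\circ)\le C/m$.
\item[(d)] On single blocks, $|\cT V-V|\le C(a+d)$ and $|\cT V-V-\cL_{\sigma,d}V|\le Ca(a+m^{-1/2})$.
\end{enumerate}
\end{lemma}

The factor $a$ in the last bound is what allows errors to be summed over any number of levels.

\begin{proof}
Number the children $1,\dots,M$. Put $\Delta=\prod_y(1-W_y)$ and $\Theta=m(x)(1-\Delta)/S$. Let $\E^*$ denote expectation when $W_1$ has law $\rho^x$ and the other children are unchanged. For bounded variables $Y_y$ defined symmetrically in the children,
\begin{equation}\label{palm}
\E\sum_yp_yY_y=\E\Big[\Delta\sum_yp_yY_y\Big]+\E^*[\Theta Y_1].
\end{equation}
We claim that
\begin{equation}\label{theta}
\E\big[|\Theta-1|\,\big|\,W_1\big]\le C\min\{1,m(x)^{-1/2}\}.
\end{equation}
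Since $1-\Delta\le S$, we have $\Theta\le m(x)$, so we may assume $m(x)\ge4$. Write
\[
\Theta-1=\frac{1-\Delta}{S}\,(m(x)-S)-\Delta .
\]
Given $W_1$, the mean of $\Delta$ is at most $e^{1-m(x)}$, and that of $|S-m(x)|$ is at most $1+\sqrt{m(x)}$. On $\{S\ge m(x)/2\}$ we bound $(1-\Delta)/S$ by $2/m(x)$. On the complement, the first term is at most $m(x)$. By Markov's inequality for $e^{-S}$, the complement has conditional probability at most $\exp\{m(x)/2-(1-e^{-1})(m(x)-1)\}$. This proves \eqref{theta}.

(a) Apply \eqref{palm} with $Y_y=1-W_y$. Use \eqref{theta}, $\E\Delta\le d$ and $\E^*(1-W_1)\le Xa$.

(b) Given the children, an outcome $\omega$ of one step has a probability $q_\omega(x)$ which is a product of at most $2r$ factors of the form $p_y$, $W_y$ or $1-W_y$. For $i=1,2$ we have $|\partial_x^iW_y|\le2W_y(1-W_y)$. Hence $|\partial_x^ip_y|\le Cp_y(\tilde a+1-W_y)$, and
\[
|\partial_x^iq_\omega|\le Cq_\omega\Big(\tilde a+\sum_{y\text{ picked}}(1-W_y)+\mathbf 1\{\omega\text{ contains a split}\}\Big).
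\]
A split has probability at most $r\tilde a$. So (a) gives $\E\sum_\omega|\partial_x^iq_\omega|\le\eta:=C(a+d)$, with $C$ independent of $K$. Since $\sum_y|g_y|=|g|$, the $i$th derivative of $\prod_yV(g_y,x+\la_y)$ is bounded by $(K|g|)^i$. The first two derivatives of $\cT V$ are thus bounded by $K|g|+\eta$ and $(K|g|)^2+2\eta K|g|+\eta$. It follows that $\cT V\in\cV_{K+2\eta}$.

(c) Condition on $W_1$ and make $r$ picks. Restrict to the event that they are distinct and avoid child $1$. If $m(x)>r$, the restricted law of their values $W'_1,\dots,W'_r$ has the following density with respect to $(\rho^x)^{\otimes r}$:
\[
(M-1)\cdots(M-r)(\E W)^r\;\E\Big(W_1+\sum_iW'_i+S'\Big)^{-r}
\ge\Big(\frac{m(x)-r}{m(x)+r+1}\Big)^r .
\]
Here $S'$ is a sum of $M-r-1$ independent copies of $W$, and we used Jensen's inequality. So, given $W_1$, the picks can be coupled with those of $\cT^{\rho,\infty}$ with failure probability at most $\min\{1,C/m\}$. This proves the first bound. The second follows because $\cT^{\rho,\infty}V$ is separated.

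(d) Let $Y_y$ be the mean of $\prod_zV(g_z,x+\la_z)-V(B,x)$, given the children and given that the first pick is $y$. The block then splits with probability at most $r(1-W_y)$. Also $|V(B,x/W_y)-V(B,x)|\le C(1-W_y)$. Hence $|Y_y|\le C(1-W_y)$, and (a) gives the first bound.

For the second bound we evaluate the two terms of \eqref{palm}. Direct computation gives
\begin{equation}\label{dead}
\E[\Delta S]=-x\,\partial_x\E\Delta=M\,\E[W(1-W)]\,(1-\E W)^{M-1}
\le Xa\,m(x)e^{1-m(x)}\le Cam^{-1/2}.
\end{equation}
In particular $\E\Delta=d+O(am^{-1/2})$. If all $\la_y\ge X$, then every $Y_y$ equals $1-V(B,x)$. Otherwise $S\ge1/(1+X)$. By \eqref{dead}, the first term of \eqref{palm} is therefore $d(1-V(B,x))+O(am^{-1/2})$.

By \eqref{theta}, the second term is $\E^*Y_1+O(am^{-1/2})$. Apply the coupling of (c) to the picks after the first. Given $W_1$, its failure is independent of whether the block splits, and matters only if it does. Hence
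\[
\E^*Y_1=\cT^{\rho,\infty}V(B,x)-V(B,x)+O(am^{-1/2}).
\]
Now decompose according to the first split. This shows that $\cT^{\rho,\infty}V(B,x)-V(B,x)$ is the integral in \eqref{gen}, with $\sigma^x/G(x)$ in place of $\sigma^x$ and $\cT^{\rho,\infty}V(B'',x)$ in place of $V(B'',x)$. It is thus $O(a)$ for every block. Since also $G(x)=1+O(a)$, undoing the two replacements costs $O(a^2)$.
\end{proof}

\begin{lemma}\label{lem:band}
Let $\cA=\cT_{i+1}\cdots\cT_{i'}$ be the operator of a string of levels of total length $L$, all having $m_j\ge m_*$. Let $\sigma=\sum_j\sigma_j$ and $d=\sum_jd_j$, summed over the string. For $V\in\cV_K$, on single blocks,
\[
|\cA V-V|\le CL,\qquad |\cA V-V-\cL_{\sigma,d}V|\le CL\big(L^{1/2}+m_*^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one}(b), all the functions $V_j=\cT_{j+1}\cdots\cT_{i'}V$ lie in $\cV_{K+C_0L}$. By (d), $|V_j-V|\le CL$ on single blocks. Landau's inequality $\|f'\|^2\le4\|f\|\|f''\|$ on a half-line then gives $|\partial_x(V_j-V)|\le CL^{1/2}$ on single blocks. Consequently $|\cL_{\sigma_j,d_j}V_j-\cL_{\sigma_j,d_j}V|\le C\ell_jL^{1/2}$. Sum the second estimate of (d) over $j$, using $\sum_ja_j^2\le L^2$ and the linearity of $\cL_{\sigma,d}$ in $(\sigma,d)$.
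\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that a sequence of levels has $M^{(n)}\to\infty$, $\rho^{(n)}\to\rho$ and $m^{(n)}\to m\in[0,\infty]$. Then $\|\cT^{(n)}V-\cT^{\rho,m}V\|\to0$ uniformly over $V\in\cV_K$.
\end{lemma}

\begin{proof}
The set $\cV_K$ is totally bounded for $\|\cdot\|$, the operators are $r$-Lipschitz, and the functions $\cT^{(n)}V$ are equicontinuous. So we may fix $V$ and $x$. If $m=\infty$, use Lemma~\ref{lem:one}(c) and the weak convergence $(\rho^{(n)})^x\to\rho^x$.

Let $m<\infty$, and take $0<\eta<1/(1+X)$ with $\rho(\{\eta\})=0$. The values $w_y$ have mean measure $m^{(n)}\rho^{(n)}(dw)/w$. Those above $\eta$ therefore converge to the required Poisson process. The other children have $\la_y>X$ and $W_y\le X\eta$. The sum of their $W_y$ has variance at most $X^2\eta m^{(n)}$, and its mean tends to $m\rho(\{0\})x$ as $n\to\infty$ and then $\eta\to0$. In this double limit they act as dust. Division by $S$ causes no difficulty: either $S\ge1/(1+X)$, or all $\la_y\ge X$ and the product defining the operator equals $1$.
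\end{proof}

\subsection{Continuity theorem}

A \emph{test function} is a $C^2$ function $f:[1,\infty]\to[0,1]$ equal to $1$ near $\infty$. Fix test functions $f_{il}$, $i\le r$, $l\le p$, all equal to $1$ on $[X,\infty]$. Let $\Phi_l$ multiply $V(g,x)$ by the product of the $f_{il}(x)$ over the indices $i$ in $g$. This operator commutes with separation, does not increase $D$, and increases $K$ by at most a constant. By Lemma~\ref{lem:sample}, the annealed mean of $\prod_{i,l}f_{il}(\theta+\La_{j_l})$, where the factors with index $i$ are evaluated at the $i$th observation, is the value at the initial group and at $x=\theta$ of
\begin{equation}\label{comp}
\cT_1\cdots\cT_{j_1}\Phi_1\,\cT_{j_1+1}\cdots\cT_{j_2}\Phi_2\cdots\cT_{j_p}\Phi_p\,1 .
\end{equation}

\begin{theorem}\label{thm:cont}
Under the hypotheses of Theorem~\ref{thm:main}, the function \eqref{comp} converges uniformly. Its limit depends only on the limit profile, the $v_l$ and the $f_{il}$.
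\end{theorem}

\begin{proof}
Take two sequences of models with the same limit profile and the same $v_l$. We show that the difference of the two functions \eqref{comp} tends to $0$. Applied to two subsequences of one sequence, this also proves convergence. By Lemma~\ref{lem:one}(b), all the functions below lie in one class $\cV_K$.

\emph{Step 1: cutting.} Fix a small $\ve>0$. Cut $[0,v_p]$ at finitely many points of $R$, including all $v_l$, into \emph{long gaps} and \emph{bands}. The long gaps are the gaps longer than $\ve$. The bands are the remaining pieces, chosen of length at most $3\ve$. Cut the levels of each model correspondingly: after each $j_l$, on both sides of the level of each long gap, and near each remaining cut point. We obtain one level for each long gap and one string for each band. There may also be a bounded number of extra strings, whose lengths tend to $0$.

We first delete the extra strings, from left to right. Let $\cA$ be the operator of one of them, and $V$ the function to which it is applied. By the definition of $\ell_j$ and \eqref{md}, $m_j\to\infty$ for the levels of the string and also for the next level, if there is one. Lemma~\ref{lem:one}(c) gives $D(V,V^\circ)\to0$ and $D(\cA V,(\cA V)^\circ)\to0$. Lemma~\ref{lem:band} gives $D((\cA V)^\circ,V^\circ)\to0$. So deleting $\cA$ changes \eqref{comp} by $o(1)$.

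We now compare the two compositions from right to left. Primes refer to the second model.

\emph{Step 2: a band.} For large $n$, the levels in a band have $m_j\ge m_\ve:=\frac12\log\frac1{4\ve}$, by \eqref{md}. Put $\eta_\ve=\ve^{1/2}+m_\ve^{-1/2}$. Let $\cA,\cA'$ be the operators of a band of length $L$. The sums $(\sigma,d)$ have the same limit in both models, and $\cL_{\sigma,d}V$ involves only single blocks. So Lemma~\ref{lem:band} shows that $(\cA V)^\circ$ is within $CL\eta_\ve+o(1)$ of $(\cA'(V^\circ))^\circ$. Likewise $(\cA'V')^\circ$ is that close to $(\cA'(V'^\circ))^\circ$. Since $\cA'$ does not increase $D$,
\begin{equation}\label{step2}
D\big((\cA V)^\circ,(\cA'V')^\circ\big)\le D(V^\circ,V'^\circ)+CL\eta_\ve+o(1).
\end{equation}
Moreover, by Lemma~\ref{lem:one}(c), in both models
\begin{equation}\label{sep}
D(\cA V,(\cA V)^\circ)\le C/m_\ve .
\end{equation}

\emph{Step 3: a run of long gaps.} Let $\cA,\cA'$ now correspond to a maximal run of adjacent long gaps, of total length $L$, with any $\Phi_l$ among them included. By Lemma~\ref{lem:gap}, $D(\cA V',\cA'V')\to0$. The run is followed by a band or by the end of the composition. Hence the functions $V,V'$ to which it is applied are within $C/m_\ve$ of their separated versions.

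Start the chain from groups which are single blocks. By Lemma~\ref{lem:one}(a), the probability that a block of rate less than $X$ splits during the run is at most $CL$. If none does, then all final groups of rate less than $X$ are single blocks, and the other groups contribute the factor $1$. Therefore
\begin{equation}\label{step3}
D\big((\cA V)^\circ,(\cA'V')^\circ\big)\le D(V^\circ,V'^\circ)+CL/m_\ve+o(1).
\end{equation}

\emph{Step 4: conclusion.} Sum \eqref{step2} and \eqref{step3} up to and including the leftmost band. There, use \eqref{sep} to remove the separation. The remaining operators, if any, are those of long gaps and some $\Phi_l$. By Lemma~\ref{lem:gap} they increase the distance by $o(1)$ only. Thus the two functions \eqref{comp} differ by at most $C\eta_\ve+o(1)$, with $C$ independent of $\ve$. Let $n\to\infty$ and then $\ve\to0$.
\end{proof}

\section{Convergence of the trap model}

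\subsection{Proof of Theorem~\ref{thm:main}}

(a) Given $X>1$, call a sojourn of level $j$ \emph{slow} if $1+\La_j<X$ during it. In any environment, slow sojourns of a given level end at rate less than $X$. The mean number that meet $[0,t]$ is therefore at most $1+Xt$. The path $Z_j\vee(X-1)^{-1}$ changes only at their endpoints.

Prescribe a bound on the number of steps of these truncated paths in $[0,t]$, for each pair of integers $X\ge2$ and $t\ge1$. The paths obeying all these bounds form a compact subset of $\mathbb L$, and they have c\`adl\`ag versions. By Markov's inequality, all quenched laws of all models lie in one compact set $\mathcal K$ of probabilities on $\mathbb L$, each carried by c\`adl\`ag paths.

Consider the bounded continuous functions on $\mathbb L$ of the form
\[
F(z)=\int_{0<t_1<\dots<t_r}e^{-t_r}\prod_{i,l}f_{il}\big(1+1/z_l(t_i)\big)\,dt_1\cdots dt_r .
\]
Their means determine a law on $\mathbb L$. Indeed, taking some $f_{il}\equiv1$ produces independent gamma spacings of arbitrary integer shapes. By uniqueness of Laplace transforms, the mean of $\prod_{i,l}f_{il}(1+1/z_l(t_i))$ is then determined for almost all $(t_i)$. This determines the joint moments of the variables $\int_0^t f(z(s))\,ds$, with $f$ continuous, and these variables generate the Borel $\sigma$-field.

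Every mixed moment $\E\prod_s\bP_n(F_s)$ is a value of \eqref{comp}, with one copy of the dynamics for each $s$ and $\theta=1$. It converges by Theorem~\ref{thm:cont}. The Stone--Weierstrass theorem on $\mathcal K$ gives the convergence in distribution of $\bP_n$. If $R$ is finite, then for small $\ve$ there are no bands, and the limit of \eqref{comp} is the corresponding composition of the $\cT^{\rho_I,m_I}$ and $\Phi_l$. By Appendix~\ref{app:sample}, it gives the moments for the finite cascade.

(b) Decompose according to the splits at level $1$. This writes $\bP_n(F)$ as a fixed polynomial in finitely many averages
\begin{equation}\label{avg}
\frac{\sum_yw_yY_y}{\sum_yw_y}
\end{equation}
over the children of the root. Here $Y_y\in[0,1]$ depends only on $w_y$ and the subtree of $y$, so the pairs $(w_y,Y_y)$ are i.i.d. Both sums have terms in $[0,1]$ and variance at most $m_1$, and the denominator has mean $m_1$. By Bernstein's inequality, for $\ve\le1$ each sum deviates from its mean by more than $\ve m_1$ with probability at most $2e^{-\ve^2m_1/3}$. Hence $\bP_n(F)-\E\bP_n(F)\to0$ in probability if $m_1\to\infty$, and almost surely under the summability hypothesis. Countably many $F$ separate the points of $\mathcal K$, so (b) follows.

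(c) Appendix~\ref{app:tight} shows that the annealed laws are tight in $\mathbb D$. Hence the distributions of the random measures $\bP_n$ are tight. It also shows that, under the summability hypothesis, the sequence $(\bP_n)$ is almost surely tight in $\mathbb D$. The inclusion of $\mathbb D$ in $\mathbb L$ is continuous and injective, so (a) and (b) identify the limits. \qed

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

The second assertion follows from the first by compactness of profiles and Theorem~\ref{thm:main}. For the first we use one observation, at an independent exponential time $T$ of rate $\theta\ge1$. With $r=1$ all operators are linear.

\emph{Step 1: transition kernels.} Let $v<v'$ in $R$. Remove the levels up to height $v$ and apply Theorem~\ref{thm:cont}. The annealed transition kernel of the rate, from height $v$ to height $v'$, then converges to a weakly continuous kernel $Q_{v,v'}(x,\cdot)$. The convergence is uniform in $x$ on test functions. So $Q_{v,v'}$ is the conditional law of $\theta+\La_{v'}(T)$ given $\theta+\La_v(T)$.

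Fix $v_*\in R$. By nondegeneracy there is $x_*$ with $\Pb(1+\La_{v_*}(T)<x_*)>0$. For $v\le v_*$, the support of $\La_v(T)$ does not depend on $\theta$ and meets $[0,x_*-1]$. Every $x\ge x_*$ thus lies in the support of $\theta+\La_v(T)$ for some $\theta\ge1$. By continuity, the law of the cascade determines $Q_{v,v'}(x,\cdot)$ for all $v<v'\le v_*$ and $x\ge x_*$.

\emph{Step 2: gaps.} Consider a gap with parameters $(\rho,m)$. Nondegeneracy forces $m>0$ and $\rho\ne\delta_0$. Step 1 determines, for large $x$, the law $\nu_x$ of the value $w$ of a pick. If $m<\infty$, Mecke's formula gives
\[
\nu_x(dw)=\frac{\rho(dw)}w\,\E\frac{mW}{W+S(x)}\qquad\text{on }(0,1].
\]
The expectation lies between $Ws(x)$ and $s(x)$, where $s(x)=\E[m/(1+S(x))]$. For $m=\infty$ the same bounds on the density hold with $s(x)=1/G(x)$. As $x\to\infty$, we have $W\to1$, and $xs(x)\to1/\rho(\{0\})$ by monotone convergence. The limits of $\nu_x(E)/\nu_x(E')$, for sets bounded away from $0$, therefore determine $\rho$ on $(0,1]$ up to a factor. The limit of $x\nu_x(E)$ determines $\rho((0,1])/\rho(\{0\})$. Hence $\rho$ is determined.

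To find $m$, fix a large $x$ and let $\psi(t)=\int W^{-1}(1-e^{-tW})\rho^x(dW)$, the integrand being $t$ at $W=0$. For finite $m$ we have $\E e^{-tS(x)}=e^{-m(x)\psi(t)}$. The mean of $W$ for a pick is then
\[
m(x)\int_0^\infty(-\psi''(t))\,e^{-m(x)\psi(t)}dt=\int_0^\infty\chi\big(s/m(x)\big)\,e^{-s}ds,
\]
where $\chi(\psi(t))=-\psi''(t)/\psi'(t)$, and $\chi=0$ on $[\psi(\infty),\infty)$. For $m=\infty$ the mean is $\chi(0)$. If $\rho^x$ is not a point mass, then $\psi'$ is strictly log-convex, so $\chi$ is strictly decreasing up to $\psi(\infty)$. If $\rho^x$ is a point mass, then $\psi(\infty)<\infty$ and $\chi$ is a positive constant up to $\psi(\infty)$. In both cases the mean is strictly increasing in $m\in(0,\infty]$. So it determines $m$.

\emph{Step 3: the continuous part.} For $v\in R\cap[0,v_*]$, let $\sigma_v=\Sigma((R\cap[0,v])\times\cdot)$ and $\kappa_v=\kappa(R\cap[0,v])$. Cut $[0,v]$ as in the proof of Theorem~\ref{thm:cont}. As $\ve\downarrow0$, the union of the bands decreases to $R\cap[0,v]$, up to a null set. Let $h\in C^2[0,1]$ be constant near $0$. By linearity, Lemma~\ref{lem:band} applies to a smooth extension of $x'\mapsto h(x/x')$, $x'\ge x$. It gives
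\begin{equation}\label{ident}
\sum_{\text{bands }(b,b')}\int\big(h(x/x')-h(1)\big)Q_{b,b'}(x,dx')\ \longrightarrow\
\int\frac{h(W)-h(1)}{1-W}\,(\sigma_v^x+\kappa_v\delta_0)(dW).
\end{equation}
The integrands on the right are dense in $C[0,1]$. So $\sigma_v^x+\kappa_v\delta_0$ is determined for $x\ge x_*$. Its restriction to $(0,1]$ determines that of $\sigma_v$. Its atom at $0$ is $x\sigma_v(\{0\})+\kappa_v$, and varying $x$ determines both terms. \qed

\subsection{Proof of Theorem~\ref{thm:aging}}

Here we prove the characterization. Formulas \eqref{aging} and \eqref{mellin} are proved in Appendix~\ref{app:aging}.

\emph{Necessity.} By self-similarity, the law of $\theta^{-1}(\theta+\La_v(T),\theta+\La_{v'}(T))$ does not depend on $\theta$. By Step 1 of Section~\ref{sec:conv}, the law of $x/x'$ under $Q_{v,v'}(x,dx')$ is the same for all $x\ge x_*$.

For a gap with $m=\infty$, the mean of $1-W$ is $xG'(x)/G(x)$. This is constant for large $x$. As $G$ is analytic and $G(1)=1$, we get $G(x)=x^\alpha$ with $\alpha\in[0,1]$. By \eqref{G}, $G$ determines the moments of $\rho$. Hence $\rho=\mathrm{Beta}(1-\alpha,\alpha)$ if $0<\alpha<1$, and $\rho=\delta_1$ if $\alpha=0$. The value $\alpha=1$ gives $\rho=\delta_0$, which is excluded.

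For a gap with $0<m<\infty$, the $i$th moment of $W$ is $\E[\sum_yW_y^{i+1}/S]$, with $0/0=0$. For $\operatorname{Re}x>0$ we have $|W_y|\le1$, and all terms of $S$ have argument between $0$ and $\arg x$. So the ratio is analytic and bounded by $\sqrt2$. Its mean is constant for large real $x$, hence for all $x>0$. Let $N$ be the number of children with $w_y=1$. As $x\downarrow0$, the ratio tends to $\mathbf 1\{N\ge1\}$. The first two moments of $W$ thus both equal $\Pb(N\ge1)$, and so $\rho$ is carried by $\{0,1\}$. The first moment now reads
\[
\E\frac{N}{N+m\rho(\{0\})x}=\Pb(N\ge1)>0,
\]
which forces $\rho=\delta_1$. This proves (i).

By \eqref{ident}, the mass $\int x(1+(x-1)w)^{-2}\sigma_v(dw)$ of $\sigma_v^x$ is constant for large $x$, hence for all $x>0$. Expanding at $x=1$ gives $(i+1)\int w^id\sigma_v=\sigma_v([0,1])$ for all $i\ge0$. So $\sigma_v$ is a multiple of Lebesgue measure for each $v$, which is (ii).

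\emph{Sufficiency.} Take models converging to the profile, and multiply all their depths by $\theta\ge1$. This replaces $Z$ by $\theta Z(\cdot/\theta)$ and $w$ by $W(\theta)$. The data $\rho_j$, $m_j$, $\sigma_j$, $d_j$ become $\rho_j^\theta$, $m_jG_j(\theta)$, $\sigma_j^\theta/G_j(\theta)$, and the value of $\E\Delta$ at $x=\theta$.

By (i), the limit data of each gap are unchanged. Over a band of length $L$, the sum $\sigma$ of the $\sigma_j$ becomes $\sigma^\theta+O(L^2)$. The sum of the $d_j$ changes by $O(Lm_\ve^{-1/2})$, by \eqref{dead}. Lebesgue measure is fixed by $\sigma\mapsto\sigma^\theta$. Letting $\ve\to0$ and using (ii), we see that $\sum_{i\le j}\sigma_i$ and $\sum_{i\le j}d_i$ have the same limits in the old and new models, along any subsequence on which $u_j$ converges. Applying this to the levels $1$, $j$ and $j+1$ shows that bounded heights change by $o(1)$. The limit profile is therefore unchanged, and Theorem~\ref{thm:main} gives self-similarity. Nondegeneracy follows from Appendix~\ref{app:aging}, since the right side of \eqref{mellin} is positive. \qed

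\subsection{Proof of Corollary~\ref{cor}}

In each case we compute the limit profile, which is visibly dense.

(a) The measures $\Pb(\tau^j/c\in dt)/\Pb(\tau^j>c)$ converge vaguely on $(0,\infty]$ to $\alpha_jt^{-1-\alpha_j}dt$. By Karamata's theorem, their first moments on $(0,\eta]$ converge as well. This gives the stated limits of $\rho_j$ and $m_j$. Step 2 of Section~\ref{sec:conv} shows that the limit is not the aging process if some $\mu_j$ is finite.

(b) With $\alpha_j=j/(k+1)$, the law $\rho_j$ is $\mathrm{Beta}(1-\alpha_j,\alpha_j)$ conditioned on $w\ge1/(1+c)$. Thus $\sigma_j/\alpha_j\to dw$ uniformly over $j\le q\sqrt k$, and the sum of these $\alpha_j$ tends to $q^2/2$.

(c) Put $L=\log c$, and let $\phi(z)=\gamma z^{-1-\gamma}\mathbf 1\{z\ge1\}$ be the density of $\log\tau^j$. If $\xi$ is an independent standard logistic variable, then $\E w^j=\Pb(\log\tau^j>L+\xi)=L^{-\gamma}(1+O(1/L))$. Hence $kd_j\to e^{-y}$. Moreover
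\[
\sigma_j(dw)=\frac1{\E w^j}\,\phi\Big(L+\log\frac w{1-w}\Big)\,dw .
\]
Since $\phi(L+s)\le(1+|s|)^{1+\gamma}\phi(L)$, dominated convergence gives $k\sigma_j\to\gamma\,dw$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

At level $j$, let the \emph{delay} of an observation be the time elapsed since the previous observation in its block, or since the start of its sojourn if it is the first in its block. We show by induction that, given the chain up to level $j$, the delays are independent exponential variables with the rates of their blocks. This is clear for $j=0$.

Inside each sojourn of level $j$, the next coordinate is an independent one-level trap process with uniform start. Consider a block of rate $x$, and sum over the number $i$ of visits completed before its first observation. The probability that this observation finds the child $y$, with new delay in $ds$, is
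\[
\sum_{i\ge0}\Big(1-\frac SM\Big)^i\frac1M\,xe^{-(x+\la_y)s}ds=p_y\,(x+\la_y)e^{-(x+\la_y)s}ds .
\]
The next observation precedes the next ring of $y$ with probability $W_y$. Given this event, its delay is exponential with rate $x+\la_y$. Otherwise, by lack of memory, the situation at the ring is the initial one. This proves the transition rule and the induction step. The states of the later levels at the observation times depend on the earlier levels only through the blocks, their locations and the delays. This gives the Markov property. \qed

The proof also applies to a finite cascade. There, real time is a possibly killed subordinator in auxiliary time. Its Laplace exponent is $S(x)$ if $m<\infty$, and $G(x)$ if $m=\infty$. By the compensation formula, $M^{-1}\sum_i(1-S/M)^i$ is replaced by the reciprocal of this exponent. With the remaining probability the observation falls outside all visits, and the level restarts afresh. The resulting operator is $\cT^{\rho,m}$.

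\section{Tightness in the $J_1$ topology}\label{app:tight}

Assume the hypotheses of Theorem~\ref{thm:main}(c). Fix $X>1$ and $t_0>0$, and let $\theta\ge X$. The \emph{marked times} are $0$ and the endpoints of the slow sojourns of levels $j_1,\dots,j_p$. Between consecutive marked times, each coordinate is constant or at most $1/(X-1)$. Let $\mathcal B$ be the event that two distinct marked times in $[0,t_0]$ are within $1/\theta$ of each other. By the tightness criterion in terms of the modulus $w'$ \cite[Corollary 3.7.4]{EK}, it suffices to show that the probability of $\mathcal B$ vanishes as $n\to\infty$ and then $\theta\to\infty$.

Fix $\eta>0$, and put $j_0=0$ and $v_0=0$. For each $l$ choose a level $i_l\in(j_{l-1},j_l]$ such that
\[
u_{i_l-1}\to v_l'<v_l,\qquad\limsup_n(u_{j_l}-u_{i_l})\le\eta .
\]
If $v_l$ is the right end of a gap, take the level of that gap. Otherwise $R$ has points $v_l'>v_{l-1}$ arbitrarily close to $v_l$ on the left, and we use one of these.

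Let $S_h$ be the function $S$ of the children of the ancestor of level $h-1$ at time $t$. Define
\[
H_l(t)=\mathbf 1\{1+\La_{j_l}(t)<X\}\prod_{h=i_l}^{j_l}\frac{S_h(X)}{S_h(\theta)},\qquad
H'_l(t)=\mathbf 1\{1+\La_{j_l}(t)<X\}\,\big(\La_{j_l}(t)-\La_{i_l}(t)\big).
\]
Let $T$ be an independent standard exponential time. In this appendix $\bP,\bE$ denote quenched probability and expectation in the $n$th model.

\begin{lemma}\label{lem:B}
There is $C=C(X,t_0,p)$ such that, for every environment and every integer $N\ge1$,
\[
\bP(\mathcal B)\le\frac CN+CN\Big(\frac1\theta+\sum_l\bE H_l(T)\Big)+C\sum_l\bE H'_l(T).
\]
\end{lemma}

\begin{proof}
Fix $l$, and write $i=i_l$, $j=j_l$, $H=H_l$. Let $\zeta$ be a stopping time and $J\le i$ a possibly random level, with $1+\La_{J-1}(\zeta)<X$. Suppose that the coordinates of levels $J,\dots,k$ at time $\zeta$ are uniform, given the past before $\zeta$, the level $J$ and the other coordinates. We call such a time a \emph{restart}. We claim that
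\begin{equation}\label{restart}
\bP\big(\zeta\le t_0,\ \text{level $j$ is slow at some time of }[\zeta,\zeta+1/\theta]\big)\le C\big(1/\theta+\bE H(T)\big).
\end{equation}

Condition on the information just listed. For a path $\gamma$ in the tree from the current vertex of level $J-1$ to level $j$, let $q_\theta(\gamma)$ be the probability that successive picks, started at rate $\theta+\La_{J-1}$, follow $\gamma$. Consider the event that no jump of level less than $J$ occurs in $(\zeta,\zeta+T/\theta]$, and that the process is on $\gamma$ at time $\zeta+T/\theta$. By Lemma~\ref{lem:sample}, its probability is
\begin{equation}\label{path}
q_\theta(\gamma)\,\theta/(\theta+\La_{J-1}).
\end{equation}
The same holds with $1$ in place of $\theta$.

A jump of level less than $J$ occurs in $(\zeta,\zeta+1/\theta]$ with probability at most $X/\theta$. Suppose that level $j$ is slow at some time up to $\zeta+1/\theta$, before any such jump. Then $\zeta+T/\theta$ falls in the first such sojourn with conditional probability at least $e^{-1}\theta/(\theta+X)\ge1/(2e)$. By \eqref{path}, the conditional probability that level $j$ is slow at some time of $[\zeta,\zeta+1/\theta]$ is at most
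\[
X/\theta+2e\sum_{\gamma\text{ slow}}q_\theta(\gamma).
\]
Along a slow path, the product of the numerators $W$ in $q_1(\gamma)$ telescopes to $(1+\La_{J-1})/(1+\La_j)\ge1/X$. The numerators in $q_\theta(\gamma)$ are at most $1$, and each $S_h$ is increasing. Hence $q_\theta(\gamma)\le Xq_1(\gamma)H(\gamma)$, where $H(\gamma)$ is the value of $H$ on $\gamma$. By \eqref{path} at rate $1$, the last sum is at most $X^2$ times the conditional mean of $H(\zeta+T)$. On $\{\zeta\le t_0\}$,
\[
\int_0^\infty e^{-s}H(\zeta+s)\,ds\le e^{t_0}\int_0^\infty e^{-s}H(s)\,ds .
\]
This proves \eqref{restart}.

Outside an event of probability $C/N$, at most $N$ slow sojourns of each observed level meet $[0,t_0]$. So we need only consider $\zeta=0$ and the first $N$ beginnings and ends at each observed level. An end of a slow sojourn falls in $(\zeta,\zeta+1/\theta]$ with probability at most $X/\theta$. It remains to treat the case where the marked time following $\zeta$ lies in this interval, is not an end, and is a beginning at some level $j_l$. Then level $j_l$ is not slow at $\zeta$. There are three possibilities.
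\begin{itemize}
\item $\zeta=0$. This is a restart with $J=1$.
\item $\zeta$ is a beginning at a level $j_h$. Then $h<l$, and $\zeta$ is a restart with $J=j_h+1\le i_l$.
\item $\zeta$ is an end at a level $j_h$, caused by a jump of level $J\le j_h$. If $J\le i_l$, this is a restart. If $J>i_l$, then $h\ge l$. Level $j_l$ was then slow just before $\zeta$, so $J\le j_l$. The mean number of such jumps in $[0,t_0]$ is $\int_0^{t_0}\bE H_l'(t)\,dt\le e^{t_0}\bE H_l'(T)$.
\end{itemize}
A union bound using \eqref{restart} finishes the proof.
\end{proof}

We now average over the environment. On a slow path, the rate at level $h$ is at most $X(1-W)$, where $W$ is the value of the pick at that level. Lemma~\ref{lem:one}(a) therefore gives $\limsup_n\E H_l'(T)\le C\eta$.

For any level, Jensen's inequality gives $\E[1/S(\theta)\mid\la_1]\ge1/(1+m(\theta))$. Thus
\[
\E\frac{S(X)}{S(\theta)}=1-M\,\E\frac{W_1(\theta)-W_1(X)}{S(\theta)}\le\frac{1+m(X)}{1+m(\theta)} .
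\]
Under the annealed law, the families of children met by one observation at successive levels are independent. Hence
\[
\E H_l(T)\le\prod_{h=i_l}^{j_l}\frac{1+m_h(X)}{1+m_h}\ \Big/\ \prod_{h=i_l}^{j_l}\frac{1+m_h(\theta)}{1+m_h}.
\]
By \eqref{G}, the first product is at most $\exp(X\sum_ha_h)$, which is bounded. The second is at least
\[
1+\sum_{h=i_l}^{j_l}\frac{m_h}{1+m_h}\int\frac{(\theta-1)\,\sigma_h(dw)}{1+(\theta-1)w}.
\]
Suppose that no gap in $(v_l',v_l)$ has $m_I=0$. Then the $m_h$ are bounded away from $0$ for large $n$. By density of the profile and monotone convergence, the last expression diverges as $n\to\infty$ and then $\theta\to\infty$. If some gap has $m_I=0$, let $h$ be its level. Then $\E H_l(T)\le M_h\Pb(w^h>1/X)\le Xm_h\to0$. In both cases $\lim_\theta\limsup_n\E H_l(T)=0$.

In Lemma~\ref{lem:B}, let $n\to\infty$, then $\theta\to\infty$, and finally $N\to\infty$ and $\eta\to0$. This proves annealed tightness. The variables $\bE H_l(T)$ and $\bE H'_l(T)/X$ are averages of the form \eqref{avg}, the former multiplied by $S_1(X)/S_1(\theta)$ when $i_l=1$. Bernstein's inequality applies to $S_1(X)$ and $S_1(\theta)$ as well. Under the summability hypothesis, both variables therefore differ from their means by $o(1)$ almost surely. Taking countably many values of the parameters gives almost sure tightness.

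\section{The aging function}\label{app:aging}

Assume (i) and (ii) of Theorem~\ref{thm:aging}. Let $T$ be an independent standard exponential time, and set $\beta_v=1/(1+\La_v(T))$.

The profile obtained by removing the levels up to a height $b\in R$ also satisfies (i) and (ii), so its cascade is self-similar. Hence the law of $x/x'$ under $Q_{b,b'}(x,dx')$ is the same for all $x\ge1$. It follows that $\E\beta_v^s$ is the product, over the pieces of any cutting of $[0,v]$, of the $s$th moments of these ratios.

A gap contributes its factor in \eqref{mellin}. For the bands, bound $W^s$ above and below by $C^2$ functions with values in $[0,1]$, constant near $0$ and equal to $W^s$ on $[\eta,1]$. Apply \eqref{ident} to both, and let $\eta\to0$. This shows that the sum over the bands of one minus their factors tends, as $\ve\to0$, to
\[
A([0,v])\int_0^1\frac{1-W^s}{1-W}\,dW+\kappa(R\cap[0,v]).
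\]
Each summand is $O(\ve)$ by Lemma~\ref{lem:band}, so \eqref{mellin} follows.

By the Markov property, $\Pi_j(t,t_w)$ is the quenched mean of $e^{-t/Z_j(t_w)}$. By Theorem~\ref{thm:main}(a), the average of $\E\,\Pi_j$ over a small square in the variables $(t_w,t_w+t)$ converges to the corresponding average of
\[
\E e^{-t\La_v(t_w)}=\E e^{-(t/t_w)\La_v(1)} .
\]
This function is continuous for $t,t_w>0$, and $\Pi_j$ is monotone in each of the endpoints $t_w$ and $t_w+t$. So the convergence holds pointwise. The quenched statements follow in the same way from Theorem~\ref{thm:main}(b).

Finally, self-similarity shows that $\La_v(T)$ has the law of $\La_v(1)/T$. With $z=t/t_w$,
\[
\E e^{-z\La_v(1)}=\Pb\big(T>z\La_v(1)\big)=\Pb\big(\La_v(T)<1/z\big)=\Pb\Big(\beta_v>\frac z{1+z}\Big),
\]
which proves \eqref{aging}. \qed

\end{document}
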